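\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage[margin=1.08in]{geometry}
\usepackage[hidelinks]{hyperref}
\usepackage{microtype}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\om}{\omega}
\newcommand{\bfrak}{\mathfrak{b}}
\newcommand{\cfrak}{\mathfrak{c}}
\newcommand{\dfrak}{\mathfrak{d}}
\newcommand{\gfrak}{\mathfrak{g}}
\newcommand{\pfrak}{\mathfrak{p}}
\newcommand{\rfrak}{\mathfrak{r}}
\newcommand{\ufrak}{\mathfrak{u}}
\newcommand{\Split}{\mathsf{Split}(\Lambda,\Lambda)}
\newcommand{\BSplit}{\mathsf{Split}(\mathcal B_\Lambda,\mathcal B_\Lambda)}
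\newcommand{\G}{\mathcal G}
\newcommand{\Sys}{\mathscr B}
\newcommand{\cat}{{}^\frown}

\title[Unions of $\Split$-sets]
{Two $\Split$-Sets Whose Union Is Not a $\Split$-Set\\
under $\mathfrak d=\mathfrak r=\mathfrak c$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Assuming $\dfrak=\rfrak=\cfrak$, we find two Menger sets of reals
that satisfy $\Split$ while their union does not. With a theorem of
Zdomskyy, this shows that Tsaban's additivity problem for $\Split$ is
independent of ZFC. The assumption follows from the continuum
hypothesis and from Martin's axiom. The construction uses
$F_\sigma$ hulls of block sequences similar to those of Osipov and Lipin. Our
block sequences have duals, which lets each of the two sets be
controlled by hulls placed inside the other. For countable Borel
covers the answer is the opposite one: we prove in ZFC that the
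splitting property is preserved by finite unions.
\end{abstract}
\maketitle

\section{Introduction and background}

A cover of a space is \emph{large} if each point lies in infinitely
many of its members. A space satisfies $\Split$ if every large open
cover of it is the union of two disjoint large covers.
Scheepers~\cite{Scheepers1996} introduced this property in his work on
the Ramsey theory of open covers. He showed that for sets of reals it
follows from the Hurewicz property and also from the Rothberger
property. The least size of a set of reals without $\Split$ is the
reaping number $\rfrak$~\cite{JMSS1996}.

In 2004, Tsaban~\cite{Tsaban2004} asked whether $\Split$ is preserved
by finite unions of sets of reals. The question was posed again
in~\cite{SPM9} and in his chapter of \emph{Open Problems in
Topology~II}~\cite{Tsaban2007}. Zdomskyy~\cite{Zdomskyy2005} proved
that under $\ufrak<\gfrak$ every set of reals satisfying $\Split$ is
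Hurewicz. The Hurewicz property is preserved by finite unions, so a
positive answer is consistent. What remained was the consistency of a
negative answer, in particular under the continuum hypothesis (CH).
We know of no earlier counterexample under any hypothesis.

The following theorem supplies the negative answer.

\begin{theorem}\label{thm:main}
Assume $\dfrak=\rfrak=\cfrak$. Then there are $X_0,X_1\subseteq2^\om$
such that
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2em]
\item each $X_i$ satisfies $\Split$ and has the Menger property;
\item $X_0\cup X_1$ has a countable large cover by clopen sets that is
      not the union of two disjoint large covers.
\end{enumerate}
Thus $\Split$ is not preserved by unions of two sets of reals.
\end{theorem}

Since $\pfrak\leq\bfrak\leq\min\{\dfrak,\rfrak\}$, the theorem applies
under $\pfrak=\cfrak$, and hence under CH and under Martin's axiom.

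Write $\BSplit$ for the same property with countable Borel covers in
place of open covers. Here no counterexample exists.

\begin{theorem}\label{thm:borel}
In ZFC, the union of finitely many sets of reals satisfying $\BSplit$
satisfies $\BSplit$.
\end{theorem}

The proof of Theorem~\ref{thm:main} resembles the
construction by Osipov and Lipin~\cite{OsipovLipin2026} of a weak
$\lambda$-set that is not a $\lambda$-set; see
also~\cite{CorralRodriguesRonchim2026}. They attach an $F_\sigma$ hull
to each block sequence and run a recursion of length $\cfrak$. At each
stage they regroup the blocks so that finite unions of them decide one
coloring, whatever initial part precedes the union. All later choices
respect this decision.

Our treatment of open covers differs in three ways. First, each
block carries a family of subsets, so that a block sequence has a
dual. Second, one chain of hulls is replaced by two families of hulls,
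one inside each $X_i$. A cover is split on $X_i$ by putting dual hulls
into $X_{1-i}$. Third, the finite unions are found by compactness, so
Hindman's theorem is not needed. Compactness arguments of this kind go
back to Galvin and Miller~\cite{GalvinMiller1984}, and handling fewer
than $\dfrak$ compact sets at each stage is an idea of
Canjar~\cite{Canjar1988}. Upward closed families of sets were brought
into the study of $\Split$ by Zdomskyy~\cite{Zdomskyy2005}.

\section{Notation and the cardinals
\texorpdfstring{$\dfrak$ and $\rfrak$}{d and r}}

We regard subsets of $\om$ as points of $2^\om$ and write $[\om]^\om$
for the family of infinite ones. The relation $x\subseteq^*y$ says
that $x\setminus y$ is finite. A set $s\subseteq\om$ \emph{splits} $x$
if both $x\cap s$ and $x\setminus s$ are infinite. An \emph{interval}
is a set $[m,m')\subseteq\om$ with $m<m'<\om$. An \emph{interval
partition} is a partition of $\om$ into intervals $I_0,I_1,\dots$,
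listed from left to right.

A family $R\subseteq[\om]^\om$ is \emph{reaping} if no single set
splits all its members, and $\rfrak$ is the least size of such a
family. The cardinal $\dfrak$ is the least size of a subset of
$\om^\om$ that is cofinal for eventual domination $\leq^*$. Both
cardinals lie between $\aleph_1$ and $\cfrak=2^{\aleph_0}$.
See~\cite{Blass2010} for these and the other cardinal invariants
mentioned above.

A space is \emph{Menger} if from every sequence of open covers one can
choose finite subfamilies, one from each cover, whose union is a
cover. Some authors do not allow the whole space as a member of a
cover. Our proofs work with either convention.

The three lemmas of this section are known. The first and the third
are essentially in~\cite{Tsaban2004}.

\begin{lemma}\label{lem:countable}
Every large open cover of a set $X\subseteq2^\om$ contains a countable
large cover.
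\end{lemma}
\begin{proof}
For each $k\geq1$, the intersections of $k$ distinct members of the
cover form an open cover of $X$. Choose a countable subcover for each
$k$, and keep the members used in these intersections.
\end{proof}

\begin{lemma}\label{lem:intervals}
Let $H$ be a set of fewer than $\dfrak$ strictly increasing functions
$h\in\om^\om$ with $h(m)>m$ for all $m$. There is an interval
partition $(I_n)$ such that, for every $h\in H$, infinitely many $I_n$
contain an interval of the form $[m,h(m))$.
\end{lemma}
\begin{proof}
Choose a strictly increasing $g$ with $g(m)>m$ for all $m$ and
$g\not\leq^*h\circ h$ for all $h\in H$. Put $p_0=0$,
$p_{n+1}=g(p_n)$ and $I_n=[p_n,p_{n+1})$. Fix $h\in H$ and one of the
infinitely many $m$ with $g(m)>h(h(m))$, say $m\in I_n$. If
$h(m)\leq p_{n+1}$, then $[m,h(m))\subseteq I_n$. Otherwise
\[
h(p_{n+1})<h(h(m))<g(m)<g(p_{n+1})=p_{n+2},
\]
so $[p_{n+1},h(p_{n+1}))\subseteq I_{n+1}$.
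\end{proof}

\begin{lemma}[The Borel test]\label{lem:test}
A set of reals $X$ satisfies $\BSplit$ if and only if, for every Borel
map $f:X\to2^\om$, some set splits all infinite values of $f$.
\end{lemma}
\begin{proof}
Suppose the condition on maps holds. Enumerate a countable large Borel
cover without repetitions as $(U_n)$, and put $f(x)=\{n:x\in U_n\}$.
A set that splits all values of $f$ divides the cover into two large
covers.

Conversely, let $X$ satisfy $\BSplit$ and let $f:X\to2^\om$ be Borel.
After replacing each finite value by $\om$, we may assume that all
values are infinite. Finitely many infinite sets can be split by one
set, so we may also assume that $X$ is infinite. Choose distinct
points $q_k\in X$, $k<\om$, and an interval partition with
$f(q_k)\cap I_n\neq\varnothing$ whenever $k\leq n$. Let
$Q=\{q_k:k<\om\}$ and
\[
V_n=\{x\in X\setminus Q:f(x)\cap I_n\neq\varnothing\}
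\cup\{q_0,\dots,q_n\}.
\]
These are distinct proper Borel subsets of $X$, and they form a large
cover. Choose $S\subseteq\om$ such that $\{V_n:n\in S\}$ and
$\{V_n:n\notin S\}$ are both large, and put $s=\bigcup_{n\in S}I_n$.
Then $s$ splits $f(x)$ for $x\notin Q$. It also splits each $f(q_k)$,
because $S$ and $\om\setminus S$ are infinite.
\end{proof}

\section{Block systems, their \texorpdfstring{$F_\sigma$}{F-sigma}
hulls, and their duals}

A \emph{block system} is a sequence $B=(b_n,\G_n)_{n<\om}$ in which
the $b_n$ are nonempty finite subsets of $\om$ with
$\max b_n<\min b_{n+1}$, and each $\G_n\subseteq\mathcal P(b_n)$ is
closed under taking supersets within $b_n$. We allow
$\G_n=\varnothing$ and $\G_n=\mathcal P(b_n)$. A system indexed by an
infinite subset of $\om$ is identified with its increasing
reindexing. Put
\begin{align*}
K_m(B)&=\{x\subseteq\om:x\cap b_n\in\G_n\text{ for all }n\geq m\},\\
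D(B)&=\textstyle\bigcup_{m<\om}K_m(B),\\
E(B)&=\{x\subseteq\om:x\cap b_n\in\G_n
       \text{ for infinitely many }n\}.
\end{align*}
We call $D(B)$ the \emph{hull} of $B$. For a family $\Sys$ of block
systems, let $D(\Sys)=\bigcup_{B\in\Sys}D(B)$. The \emph{dual} of $B$
is the block system $B^*=(b_n,\G_n^*)_{n<\om}$, where
\[
\G_n^*=\{t\subseteq b_n:b_n\setminus t\notin\G_n\}.
\]

An ordinary block sequence is the case $\G_n=\{b_n\}$. In that case
$E(B)$ consists of the supersets of the infinite members of the hull
used in~\cite{OsipovLipin2026}, and $D(B^*)$ consists of the sets that
meet almost every block.

\begin{lemma}\label{lem:hull}
Let $B$ be a block system.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2em]
\item The sets $K_m(B)$ are compact, closed under supersets, and
      increasing in $m$. In particular, $D(B)$ is $F_\sigma$.
\item If $x\in D(B)$ and $x\subseteq^*y$, then $y\in D(B)$.
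\item $x\in E(B)$ if and only if $\om\setminus x\notin D(B^*)$.
\item If $x\in E(B)$ and $y\in D(B^*)$, then $x\cap y$ is infinite.
\end{enumerate}
\end{lemma}
\begin{proof}
Each condition $x\cap b_n\in\G_n$ defines a clopen set that is closed
under supersets, which gives (i). If $x\subseteq^*y$, then
$x\cap b_n\subseteq y\cap b_n$ for almost all $n$, which gives (ii).
For (iii), note that $(\om\setminus x)\cap b_n\in\G_n^*$ exactly when
$x\cap b_n\notin\G_n$. Finally, if $y\in D(B^*)$ and $x\cap y$ is
finite, then $\om\setminus x\in D(B^*)$ by (ii). So $x\notin E(B)$ by
(iii).
\end{proof}

\section{The finite-unions splitting lemma}

One notion will serve for both large covers and sequences of covers.
An \emph{array} is a family $W=(W_I)$ of open subsets of $2^\om$,
indexed by the intervals, such that $W_I\subseteq W_J$ whenever
$I\subseteq J$. There are $\cfrak$ arrays. We say that $W$
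\emph{captures} $x$ if for every $m$ there is $m'>m$ with
$x\in W_{[m,m')}$. For an interval $I$, put
\[
\G_W(I)=\{t\subseteq I:
\text{every }y\subseteq\om\text{ with }t\subseteq y
\text{ belongs to }W_I\}.
\]
This family is closed under taking supersets within $I$.

On a long interval, a point of $D(B)$ contains a finite union of
members of consecutive families $\G_n$. The next lemma shows that such
a finite piece already forces membership in $W_I$, whatever is put
before or after it.

\begin{lemma}\label{lem:modulus}
Suppose that an array $W$ captures every point of $D(B)$. There is a
strictly increasing $h\in\om^\om$, with $h(m)>m$ for all $m$, such that
\[
x\cap I\in\G_W(I)
\quad\text{whenever }x\in K_m(B)\text{ and }[m,h(m))\subseteq I.
\]
\end{lemma}
\begin{proof}
Fix $m$ and let
\[
L=\{y\subseteq\om:y\cup[0,m)\in K_m(B)\}.
\]
By Lemma~\ref{lem:hull}, $L$ is a compact subset of $D(B)$. The open
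sets $W_{[m,k)}$, $k>m$, increase with $k$ and cover $L$. Hence
$L\subseteq W_{[m,k)}$ for some $k>m$. By compactness again, there is
$\ell\geq k$ such that every set that agrees below $\ell$ with a member
of $L$ belongs to $W_{[m,k)}$. Choose $h(m)\geq\ell$ larger than the
earlier values of $h$.

Let $x\in K_m(B)$, let $[m,h(m))\subseteq I$, and let
$y\supseteq x\cap I$. Put $y'=y\cup[\ell,\infty)$. Then
$x\subseteq y'\cup[0,m)$, so $y'\in L$. Since $y$ agrees with $y'$
below $\ell$, we get $y\in W_{[m,k)}\subseteq W_I$.
\end{proof}

\begin{lemma}[Finite-unions splitting]\label{lem:split}
Let $\Sys$ be a nonempty family of fewer than $\min\{\dfrak,\rfrak\}$
block systems, and let $W$ be an array that captures every point of
$D(\Sys)$. There are an interval partition $(I_n)$, a partition
$\om=S_0\sqcup S_1$, and block systems $C_0,C_1$ such that, for
$k=0,1$,
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2em]
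\item $D(\Sys)\subseteq E(C_k)$;
\item every $x\in E(C_k)$ belongs to $W_{I_n}$ for infinitely many
      $n\in S_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $B\in\Sys$, let $h_B$ be given by Lemma~\ref{lem:modulus}. Since
$|\Sys|<\dfrak$, Lemma~\ref{lem:intervals} gives an interval partition
$(I_n)$ for which all the sets
\[
N_B=\{n:[m,h_B(m))\subseteq I_n\text{ for some }m\},
\qquad B\in\Sys,
\]
are infinite. Since $|\Sys|<\rfrak$, some set $S_0$ splits every
$N_B$. Let $S_1=\om\setminus S_0$. Both $S_0$ and $S_1$ are infinite,
so we may define block systems
\[
C_k=\bigl(I_n,\G_W(I_n)\bigr)_{n\in S_k},\qquad k=0,1.
\]

To prove (i), let $B\in\Sys$ and $x\in K_j(B)$. Consider any
$n\in N_B$ with $\min I_n\geq j$, and choose $m$ with
$[m,h_B(m))\subseteq I_n$. Then $m\geq j$, so $x\in K_m(B)$ and
$x\cap I_n\in\G_W(I_n)$. Each $S_k$ contains infinitely many such $n$,
so $x\in E(C_k)$. For (ii), note that $x\cap I_n\in\G_W(I_n)$ implies
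$x\in W_{I_n}$.
\end{proof}

\section{The recursion and the proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
List all pairs consisting of an array and an element of $\{0,1\}$ as
$(W^\alpha,i_\alpha)_{\alpha<\cfrak}$. We define families
$\Sys^0_\alpha$ and $\Sys^1_\alpha$ of block systems for
$\alpha\leq\cfrak$. They increase with $\alpha$ and satisfy
\begin{align}
|\Sys^i_\alpha|&\leq|\alpha|+\aleph_0
&&(i=0,1),\label{eq:size}\\
|x\cap y|&=\aleph_0
&&\bigl(x\in D(\Sys^0_\alpha),\ y\in D(\Sys^1_\alpha)\bigr).
\label{eq:linked}
\end{align}

At stage $0$, let each family consist of the single system with
$b_n=\{n\}$ and $\G_n=\{b_n\}$. Its hull is the family of cofinite
sets. At limit stages take unions. This preserves \eqref{eq:size} and
\eqref{eq:linked}.

Suppose that the families are defined at $\alpha<\cfrak$, and write
$i=i_\alpha$. If $W^\alpha$ fails to capture some point of
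$D(\Sys^i_\alpha)$, leave both families unchanged. Otherwise apply
Lemma~\ref{lem:split} to $\Sys^i_\alpha$ and $W^\alpha$. This is
allowed by \eqref{eq:size}, since $\dfrak=\rfrak=\cfrak$. With the
resulting systems $C_0$ and $C_1$, put
\[
\Sys^i_{\alpha+1}=\Sys^i_\alpha,\qquad
\Sys^{1-i}_{\alpha+1}=\Sys^{1-i}_\alpha\cup\{C_0^*,C_1^*\}.
\]
We have $D(\Sys^i_\alpha)\subseteq E(C_k)$ for $k=0,1$. By
Lemma~\ref{lem:hull}(iv), every member of $D(\Sys^i_\alpha)$ has
infinite intersection with every member of $D(C_k^*)$. So
\eqref{eq:linked} holds at $\alpha+1$, and the recursion is complete.

Let $D_i=D(\Sys^i_\cfrak)$, and define
\[
X_i=\{x\subseteq\om:x\cap y\text{ is infinite for every }
y\in D_{1-i}\},\qquad i=0,1.
\]
By \eqref{eq:linked}, $D_i\subseteq X_i$. Since $\om\in D_{1-i}$, all
members of $X_i$ are infinite.

We claim that for every array $W$ that captures all points of $X_i$,
there are an interval partition $(I_n)$ and a partition
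$\om=S_0\sqcup S_1$ such that
\begin{equation}\label{eq:both}
\{n\in S_k:x\in W_{I_n}\}\text{ is infinite}
\qquad(x\in X_i,\ k=0,1).
\end{equation}
Choose $\alpha$ with $(W^\alpha,i_\alpha)=(W,i)$. Since
$D(\Sys^i_\alpha)\subseteq X_i$, Lemma~\ref{lem:split} was applied at
stage $\alpha$. Take the partitions and the systems $C_0,C_1$ that it
produced. Let $x\in X_i$ and $k\in\{0,1\}$. The set $\om\setminus x$
is disjoint from $x$, so it does not belong to $D_{1-i}$. As
$D(C_k^*)\subseteq D_{1-i}$, Lemma~\ref{lem:hull}(iii) gives
$x\in E(C_k)$. Now \eqref{eq:both} follows from
Lemma~\ref{lem:split}(ii).

We next show that $X_i$ satisfies $\Split$. Let $\mathcal U$ be a
large open cover of $X_i$. By Lemma~\ref{lem:countable}, there are
open sets $U_j\subseteq2^\om$, $j<\om$, whose traces on $X_i$ are
distinct members of $\mathcal U$ and form a large cover. The array
$W_I=\bigcup_{j\in I}U_j$ captures every point of $X_i$. Take
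partitions as in \eqref{eq:both}, and put
\[
\mathcal U_k=\Bigl\{U_j\cap X_i:j\in\bigcup_{n\in S_k}I_n\Bigr\},
\qquad k=0,1.
\]
These are disjoint large covers of $X_i$. Adding the unused members of
$\mathcal U$ to $\mathcal U_0$ gives the required partition of
$\mathcal U$.

For the Menger property, suppose that for each $\ell<\om$ the open
sets $V_{\ell,j}\subseteq2^\om$, $j<\om$, cover $X_i$. The formula
\[
W_{[m,m')}=\bigcap_{\ell\leq m}\ \bigcup_{j<m'}V_{\ell,j}
\]
defines an array that captures every point of $X_i$. By
\eqref{eq:both}, each $x\in X_i$ lies in some $W_{I_n}$. Since
$n\leq\min I_n$, it follows that $x\in V_{n,j}$ for some
$j\leq\max I_n$. So the finite families $\{V_{n,j}:j\leq\max I_n\}$,
$n<\om$, together cover $X_i$. This proves (i).

To prove (ii), let $X=X_0\cup X_1$ and $O_n=\{x\in X:n\in x\}$. The
sets $O_n$ are clopen in $X$. They are distinct proper subsets of $X$,
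because $X$ contains all cofinite sets, and they form a large cover,
because every member of $X$ is infinite. A partition of this cover
into two large covers would give a set $s\subseteq\om$ that splits
every member of $X$. If $s\in X_0$, then $s$ is itself a member of $X$
that $s$ does not split. If $s\notin X_0$, then $s\cap y$ is finite
for some $y\in D_1\subseteq X_1$, and $s$ does not split $y$. Hence no
such partition exists.

Since $2^\om$ embeds in $\mathbb R$, both sets may be taken on the
real line.
\end{proof}

\begin{corollary}\label{cor:independent}
If ZFC is consistent, then it does not decide whether $\Split$ is
preserved by finite unions of sets of reals. Preservation fails under
CH and under Martin's axiom.
\end{corollary}
\begin{proof}
Each of these two axioms implies $\dfrak=\rfrak=\cfrak$, so
Theorem~\ref{thm:main} applies. Preservation holds under
$\ufrak<\gfrak$ by~\cite{Zdomskyy2005}, and this inequality is
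consistent relative to ZFC~\cite{BlassLaflamme1989}.
\end{proof}

\begin{remark}\label{rem:filter}
Neither $D_0$ nor $D_1$ is a filter. If $D_0$ were one, then $X_1$
would contain $s$ or $\om\setminus s$ for every $s\subseteq\om$, and
the argument for (ii) would show that $X_1$ fails $\Split$. The
supports of a decreasing chain of ordinary block sequences do generate
a filter. This is why our blocks carry families of sets.
\end{remark}

\section{Finite unions and Borel covers}

The counterexample rests on \eqref{eq:linked}, which prevents us from
assigning disjoint parts of a cover to $X_0$ and $X_1$. For Borel
covers, such parts always exist. Call a family $R\subseteq[\om]^\om$
\emph{Borel splittable} if, for every Borel map $g:2^\om\to2^\om$,
some set splits all infinite members of $g[R]$.

\begin{lemma}[Disjoint parts]\label{lem:disjoint}
If $R_0$ and $R_1$ are Borel splittable, then there are disjoint sets
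$d_0,d_1\subseteq\om$ such that $r\cap d_i$ is infinite for every
$r\in R_i$ and $i=0,1$.
\end{lemma}
\begin{proof}
In this proof, say that $r$ \emph{meets} $a$ if $r\cap a$ is infinite.
We use two consequences of the hypothesis, each valid for $i=0,1$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2em]
\item Every $a\subseteq\om$ has a partition into two sets such that
      each $r\in R_i$ that meets $a$ meets both of them.
\item No Borel map $2^\om\to2^\om$ sends $R_i$ onto $2^\om$.
\end{enumerate}
For (a), use the map $r\mapsto r\cap a$. Statement (b) holds because
no set splits all infinite sets.

Define sets $a_u$, $u\in2^{<\om}$, by recursion, starting with
$a_\varnothing=\om$. Given $a_u$, apply (a) for $R_0$ to obtain a
partition
\[
a_u=b_u^0\sqcup b_u^1.
\]
Then, for $j=0,1$, apply (a) for $R_1$ to obtain a partition
\[
b_u^j=a_{u\cat j}\sqcup e_u^j.
\]
Define $h:2^\om\to2^\om$ recursively by
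\[
h(r)(n)=0\quad\Longleftrightarrow\quad
r\text{ meets }a_{(h(r)\upharpoonright n)\cat0}.
\]
Each coordinate of $h(r)$ depends on finitely many $G_\delta$
conditions on $r$, so $h$ is Borel.

For $i=0,1$, let $h_i(r)(n)=h(r)(2n+i)$. By (b), choose
$y_i\in2^\om\setminus h_i[R_i]$, and define $y\in2^\om$ by
$y(2n+i)=y_i(n)$. Then
\begin{equation}\label{eq:omit}
y\notin h[R_0]\cup h[R_1].
\end{equation}
Write $u_n=y\upharpoonright n$, and put
\[
d_0=\bigcup_{n<\om}
\bigl(e_{u_n}^{y(n)}\cup a_{u_n\cat(1-y(n))}\bigr),
\qquad
d_1=\bigcup_{n<\om}e_{u_n}^{1-y(n)}.
\]
For each $n$, the three displayed sets with index $n$ partition
$a_{u_n}\setminus a_{u_{n+1}}$. Hence $d_0\cap d_1=\varnothing$.

Suppose that some $r\in R_i$ does not meet $d_i$. We show by induction
that, for all $n$,
\begin{equation}\label{eq:branch}
r\text{ meets }a_{u_n\cat y(n)}
\quad\text{and does not meet }a_{u_n\cat(1-y(n))}.
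\end{equation}
Write $u=u_n$ and $j=y(n)$. We know that $r$ meets $a_u$: for $n=0$
because $r$ is infinite, and for $n>0$ by the induction hypothesis.

Suppose first that $i=0$. By the choice of the first partition, $r$
meets $b_u^j$. It does not meet $e_u^j\subseteq d_0$, so it meets
$a_{u\cat j}$. Also, it does not meet $a_{u\cat(1-j)}\subseteq d_0$.

Suppose now that $i=1$. If $r$ met $b_u^{1-j}$, then by the choice of
the second partition it would meet $e_u^{1-j}\subseteq d_1$. So $r$
does not meet $b_u^{1-j}$, and in particular it does not meet
$a_{u\cat(1-j)}$. It therefore meets $b_u^j$, and hence it meets
$a_{u\cat j}$.

This proves \eqref{eq:branch}. By the definition of $h$, it follows
that $h(r)=y$, contrary to \eqref{eq:omit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:borel}]
By induction, it suffices to treat two sets $X_0$ and $X_1$. Let
$f:X_0\cup X_1\to2^\om$ be Borel, and put $R_i=f[X_i]\cap[\om]^\om$.
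Lemma~\ref{lem:test}, applied to the maps $g\circ f$ on $X_i$, shows
that each $R_i$ is Borel splittable. Take $d_0$ and $d_1$ from
Lemma~\ref{lem:disjoint}. For $i=0,1$, choose $s_i$ that splits all
the infinite sets $r\cap d_i$, $r\in R_i$. Since $d_0$ and $d_1$ are
disjoint, the set
\[
s=(s_0\cap d_0)\cup(s_1\cap d_1)
\]
splits every member of $R_0\cup R_1$. By Lemma~\ref{lem:test},
$X_0\cup X_1$ satisfies $\BSplit$.
\end{proof}

\section{The role of the hypothesis
\texorpdfstring{$\dfrak=\rfrak=\cfrak$}{d = r = c}}

The hypothesis enters only through Lemma~\ref{lem:split}, which must
be available at each of the $\cfrak$ stages. There $\dfrak$ provides
long intervals for all earlier hulls, and $\rfrak$ distributes these
intervals between two classes. Neither cardinal can be removed from
that lemma.

\begin{proposition}\label{prop:sharp}
In ZFC, for each $\kappa\in\{\dfrak,\rfrak\}$ there are a family
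$\Sys$ of at most $\kappa$ block systems and an array $W$, capturing
every point of $D(\Sys)$, for which the conclusion of
Lemma~\ref{lem:split} fails.
\end{proposition}
\begin{proof}
Let $W_I=\{y:y\cap I\neq\varnothing\}$. This array captures every
infinite set. If the conclusion of Lemma~\ref{lem:split} held for
$\Sys$ and $W$, then $\bigcup_{n\in S_0}I_n$ would split every member
of $D(\Sys)$. So it is enough to make $D(\Sys)$ a reaping family of
infinite sets.

For $\kappa=\rfrak$, take a reaping family $R$ of size $\rfrak$. To
each $x\in R$ assign the system whose blocks are the singletons
$\{j\}$, $j\in x$, each with the family $\{\{j\}\}$. Its hull is
$\{y:x\subseteq^*y\}$, so $R\subseteq D(\Sys)\subseteq[\om]^\om$.

For $\kappa=\dfrak$, take a dominating family of $\dfrak$ functions
$f$ with $f(m)\geq m$ for all $m$. To each $f$ assign the system with
blocks $[q_n,q_{n+1})$, where $q_0=0$ and $q_{n+1}=f(q_n)+1$, and let
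$\G_n$ consist of the nonempty subsets of the $n$th block. An infinite
set $x$ belongs to the hull of this system whenever $f$ eventually
dominates the function $m\mapsto\min(x\setminus[0,m))$. Hence
$D(\Sys)=[\om]^\om$.
\end{proof}

Some hypothesis is needed in Theorem~\ref{thm:main}, by
Corollary~\ref{cor:independent}. The inequality $\ufrak<\gfrak$ used
there implies $\rfrak<\dfrak$. We do not know whether every model in
which $\Split$ is preserved by finite unions satisfies
$\rfrak<\dfrak$.

\begin{problem}
Does $\dfrak\leq\rfrak$ imply that $\Split$ is not preserved by finite
unions of sets of reals?
\end{problem}

Our proof of Theorem~\ref{thm:borel} does not extend to countable
unions. By Lemma~\ref{lem:test}, every set of size less than $\rfrak$
satisfies $\BSplit$, while a reaping family does not. A positive
answer to the next question would therefore imply that $\rfrak$ has
uncountable cofinality.

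\begin{problem}
Does ZFC prove that $\BSplit$ is preserved by countable unions?
\end{problem}

\section*{Use of generative AI}
The proofs and the text of this paper were produced by an AI model,
Claude (Anthropic).

\end{document}
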